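\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\hot}{\mathbin{\hat{\otimes}_2}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dg}{^{\dagger}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Non-commutative Hilbertian Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hilbertian Frobenius algebra is a Hilbert space with a multiplication, bounded on the Hilbert tensor square, whose adjoint is a bimodule map. Poinsot determined the commutative ones. We determine all of them, assuming neither commutativity nor associativity: they are the orthogonal sums of an algebra with zero product and of spaces of Hilbert--Schmidt operators multiplied by the rule $x\cdot y=xPy$. This yields the radical and complete invariants, both for isomorphism and for unitary isomorphism. We then remove two further hypotheses. First, the associative algebras with a coisometric multiplication are classified without the Frobenius condition; the commutative ones turn out to be just the algebras $\ell^2(I)$. Secondly, an associative Hilbertian algebra is isomorphic to a Frobenius algebra with a coisometric multiplication as soon as its multiplication has a bounded bimodule section, whether or not this section is the adjoint.
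\end{abstract}

\section*{Introduction}

Frobenius algebras on a Hilbert space, with the adjoint $\mu\dg$ of the multiplication $\mu$ as comultiplication, belong both to operator algebra and to categorical quantum mechanics. Those with a unit are finite-dimensional and well understood. The commutative ones encode orthogonal bases~\cite{CPV}, and the general ones are $C^*$-algebras~\cite{Vicary}.

To reach infinite dimensions, Abramsky and Heunen~\cite{AH} gave up the unit. They asked whether the commutative Frobenius algebras which are \emph{special}, meaning that $\mu\mu\dg=1$, still correspond to orthonormal bases. Poinsot~\cite{P20} answered this with a structure theorem: a commutative Hilbertian Frobenius algebra is the orthogonal sum of its annihilator, which is also its Jacobson radical, and of a weighted $\ell^2$ algebra. His proof rests on characters, and his last section shows by an example that the conclusion fails without commutativity. We know of no later structure theorem covering the non-commutative case.

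The purpose of this paper is to remove the hypotheses of Poinsot's theorem. For a non-zero bounded operator $P\colon U\to V$ between Hilbert spaces, let $\Sw(P)$ be the space of Hilbert--Schmidt operators from $V$ to $U$, with the product $x\cdot y=xPy$. We prove the following.
\begin{enumerate}
\item The Hilbertian Frobenius algebras are, up to unitary isomorphism, exactly the sums
\[
N\oplus_2\bigoplus_{i\in I}\Sw(P_i),\qquad \sup_i\|P_i\|_2<\infty,
\]
where $N$ has the zero product (Theorem~\ref{thm:main}). Associativity need not be assumed. Nor is it needed that the product be bounded on the tensor square: for bounded bilinear products the same result holds with $\sup_i\|P_i\|<\infty$. The radical is the sum of the left and right annihilators (Theorem~\ref{thm:radical}), and singular values and kernel dimensions give complete invariants in the Hilbertian case (Theorem~\ref{thm:dictionary}).
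\item The special Hilbertian algebras, Frobenius or not, are exactly the quotients of the special Frobenius ones by closed subspaces of their annihilators (Theorem~\ref{thm:special}). In particular, a commutative special Hilbertian algebra is automatically Frobenius, and is $\ell^2(I)$.
\item A Hilbertian algebra is isomorphic to a special Frobenius one if, and only if, its multiplication has a bounded bimodule section (Theorem~\ref{thm:separable}).
\end{enumerate}

The second result is not contained in~\cite{P20} even in the commutative case. The abstract of that paper mentions semisimplicity of commutative special algebras, but the proof uses the Frobenius condition. Without it, \cite{P19} and \cite[Section~3]{P20} obtain a splitting with a possibly non-zero radical. We show that this radical vanishes.

Several earlier works are close to ours. The first result contains the structure theorem for Ambrose's $H^*$-algebras~\cite{Ambrose}, and our counting argument for minimal projections is in his spirit. Weighted matrix algebras resembling the semisimple $\Sw(P)$ occur in Saworotnow's work on complemented and two-sided $H^*$-algebras~\cite{Saw57,Saw66}. Products of the form $xPy$ go back at least to Munn~\cite{Munn}. They are also the building blocks in the structure theory of biprojective algebras of Selivanov~\cite{Selivanov} and Aristov~\cite{Aristov}, to which the third result is a Hilbert space counterpart. For \emph{unital} algebras, Longo and Roberts~\cite[Section~6]{LR} proved that special implies Frobenius; we shall see exactly how this fails without a unit. Giorgetti, Yuan and Zhao~\cite{GYZ} proved the analogue of the third result for unital algebras in rigid $C^*$-tensor categories, a setting which excludes infinite-dimensional Hilbert spaces. Our proof of it adapts methods of Gifford~\cite{Gifford}: bounded module projections, Lomonosov's lemma, and the use of graphs to control a similarity.

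Here is the plan. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:sandwich} introduces the algebras $\Sw(P)$. The structure theorem is proved in Section~\ref{sec:structure}, and its consequences are drawn in Section~\ref{sec:consequences}. Sections~\ref{sec:special} and~\ref{sec:separable} contain the second and third results. Section~\ref{sec:epilogue} gives examples marking the limits of the statements.

\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{enumerate}
\item Hilbert spaces are complex and of arbitrary dimension. Inner products are linear in the first variable.
\item A \emph{product} on a Hilbert space $H$ is a bounded bilinear map $(a,b)\mapsto ab$ from $H\times H$ to $H$. We put $L_ab=ab=R_ba$, and $H^2$ denotes the linear span of all $ab$. An \emph{algebra} is a Hilbert space with an associative product. It need not be commutative or unital. A \emph{morphism} is a bounded multiplicative linear map.
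\item A product is \emph{Hilbertian} if it extends to a bounded linear map $\mu\colon H\hot H\to H$ on the Hilbert tensor product. It is \emph{special} if moreover $\mu\mu\dg=1$.
\end{enumerate}

\subsection{Hilbert spaces}

We regard $u\in U$ as an operator $\C\to U$, so that $uv\dg$ is the operator $\langle\cdot,v\rangle u$. The space $\B_2(V,U)$ of Hilbert--Schmidt operators $V\to U$, with norm $\|\cdot\|_2$, is identified with $U\hot\overline V$ by $uv\dg=u\otimes\overline v$. Then $\B(U)\otimes1$ and $1\otimes\B(\overline V)$ become the operators of composition on the left with $\B(U)$ and on the right with $\B(V)$. A prime on a set of operators denotes its commutant.

Four classical results will be used, the last three only in Section~\ref{sec:separable}.
\begin{itemize}
\item[(R1)] Let $\M$ be a von Neumann algebra on $H$ in which every non-zero projection dominates a minimal one. Then $H=\bigoplus_iU_i\hot\overline{V_i}$ unitarily, with $\M=\prod_i\B(U_i)\otimes1$ and $\M'=\prod_i1\otimes\B(\overline{V_i})$ \cite[Chapter~6]{KR}.
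\item[(R2)] (Day, Dixmier.) A bounded abelian group of operators on a Hilbert space is unitary for some equivalent inner product; see~\cite[Chapter~1]{Gifford}.
\item[(R3)] (Lomonosov.) Let $\mathcal A\subseteq\B(H)$ be a unital algebra with no closed invariant subspace other than $0$ and $H$, and let $B\neq0$ be compact. Then $1$ is an eigenvalue of $AB$ for some $A\in\mathcal A$ \cite{Lomonosov}, \cite[Chapter~8]{RR}. In finite dimension this follows from Burnside's theorem.
\item[(R4)] (Lidskii.) The eigenvalues of a trace class operator, counted with algebraic multiplicity, are summable, and their sum is the trace~\cite[Chapter~3]{Simon}.
\end{itemize}

\subsection{Multipliers and the radical}

The Jacobson radical $J$ of an algebra $H$ is an ideal which contains every nilpotent ideal and no non-zero idempotent. We call $H$ \emph{semisimple} if $J=0$. The one-sided annihilators are $A_l=\{x:xH=0\}$ and $A_r=\{x:Hx=0\}$, and the \emph{annihilator} is $A_l\cap A_r$. The algebras of left and right multipliers are
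\[
\M=\{R_b:b\in H\}',\qquad \N=\{L_a:a\in H\}'.
\]
Thus $L_a\in\M$ and $R_b\in\N$. For $T\in\M$ and $S\in\N$ we have $T(ab)=(Ta)b$ and $S(ab)=a(Sb)$; in particular $TL_a=L_{Ta}$.

\begin{lemma}\label{lem:commutant}
If $H$ is an algebra with $H^2$ dense, then $\M'=\N$ and $\N'=\M$.
\end{lemma}
\begin{proof}
For $T\in\M$ and $S\in\N$ we have $TS(ab)=(Ta)(Sb)=ST(ab)$, so $TS=ST$. Hence $\N\subseteq\M'\subseteq\{L_a:a\in H\}'=\N$. The other equality is symmetric.
\end{proof}

\subsection{The Frobenius condition}

For a Hilbertian product, the Frobenius condition of~\cite{AH,P20} reads
\begin{equation}\label{eq:frob}
\mu\dg\mu=(1\otimes\mu)(\mu\dg\otimes1)=(\mu\otimes1)(1\otimes\mu\dg).
\end{equation}

\begin{lemma}
A Hilbertian product satisfies~\eqref{eq:frob} if, and only if,
\begin{equation}\label{eq:F}
L_a\dg R_b=R_bL_a\dg\qquad\text{for all }a,b\in H.
\end{equation}
\end{lemma}
\begin{proof}
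The first term of~\eqref{eq:frob} is self-adjoint and the other two are adjoint to each other, so only the first equality matters. Now
\begin{align*}
\langle\mu\dg\mu(c\otimes b),a\otimes d\rangle&=\langle cb,ad\rangle=\langle L_a\dg R_bc,d\rangle,\\
\langle(1\otimes\mu)(\mu\dg c\otimes b),a\otimes d\rangle&=\langle c,a(R_b\dg d)\rangle=\langle R_bL_a\dg c,d\rangle.\qedhere
\end{align*}
\end{proof}

Condition~\eqref{eq:F} makes sense without tensor products, so we take it as the definition.

\begin{definition}
A product, Hilbertian or not, is \emph{Frobenius} if it satisfies~\eqref{eq:F}.
\end{definition}

\section{Sandwich algebras}\label{sec:sandwich}

Let $P\colon U\to V$ be a non-zero bounded operator. The \emph{sandwich algebra} $\Sw(P)$ is $\B_2(V,U)$ with the product $x\cdot y=xPy$. The dot distinguishes this product from composition. On operators of rank one,
\begin{equation}\label{eq:rankone}
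(u'v\dg)\cdot(uv'^{\dagger})=\langle Pu,v\rangle\,u'v'^{\dagger}.
\end{equation}
In particular $u_0v_0\dg$ is a non-zero idempotent whenever $\langle Pu_0,v_0\rangle=1$, and $\Sw(P)^2$ is dense.

\begin{proposition}\label{prop:sandwich}
The product of $\Sw(P)$ is associative, Frobenius, and of norm $\|P\|$ as a bilinear map. It is Hilbertian if, and only if, $P$ is Hilbert--Schmidt, and then $\mu\mu\dg=\|P\|_2^2\,1$.
\end{proposition}
\begin{proof}
The operators $L_x$ and $L_x\dg$ are compositions on the left, with $xP$ and $(xP)\dg$, while $R_y$ is composition on the right with $Py$. So both commute with $R_y$. The norm is at most $\|P\|$, and equality follows from~\eqref{eq:rankone}. By the same formula the product is $1\otimes\epsilon\otimes1$ on elementary tensors of $U\hot\overline V\hot U\hot\overline V$, where $\epsilon(\overline v\otimes u)=\langle Pu,v\rangle$. This is bounded exactly when $\epsilon$ is bounded on $\overline V\hot U$, and $\epsilon\epsilon\dg=\|P\|_2^2$.
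\end{proof}

Let $N$ be a Hilbert space with the zero product, and let $P_i\colon U_i\to V_i$, $i\in I$, be non-zero operators. The componentwise product on
\begin{equation}\label{eq:standard}
N\oplus_2\bigoplus_{i\in I}\Sw(P_i)
\end{equation}
is bounded exactly when $\sup_i\|P_i\|<\infty$, and it is then Frobenius. We call such an algebra \emph{standard}. By Proposition~\ref{prop:sandwich} it is Hilbertian exactly when $\sup_i\|P_i\|_2<\infty$, and special exactly when $N=0$ and $\|P_i\|_2=1$ for all $i$.

\begin{lemma}\label{lem:recognition}
Let $*$ be a non-zero product on $\B_2(V,U)$ such that $(Tx)*(yS)=T(x*y)S$ for all $x,y$ and all $T\in\B(U)$, $S\in\B(V)$. Then $*$ is the product of some $\Sw(P)$.
\end{lemma}
\begin{proof}
Fix unit vectors $u_0\in U$ and $v_0\in V$. The operator $(u_0v\dg)*(uv_0\dg)$ is unchanged by composition with $u_0u_0\dg$ on the left and with $v_0v_0\dg$ on the right. So it equals $\beta(u,v)u_0v_0\dg$ for a bounded sesquilinear form $\beta$. Write $\beta(u,v)=\langle Pu,v\rangle$. Taking $T=u'u_0\dg$ and $S=v_0v'^{\dagger}$ shows that $*$ satisfies~\eqref{eq:rankone}. The operators of rank one span a dense subspace.
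\end{proof}

\begin{lemma}\label{lem:commutator}
If every commutator $x\cdot y-y\cdot x$ lies in the annihilator of $\Sw(P)$, then $\dim U=\dim V=1$.
\end{lemma}
\begin{proof}
Let $e=u_0v_0\dg$ with $\langle Pu_0,v_0\rangle=1$. If $\dim U>1$, choose $u\ne0$ with $\langle Pu,v_0\rangle=0$ and put $x=uv_0\dg$. Then $x\cdot e=x$ and $e\cdot x=0$, so $x$ is a commutator outside the annihilator. The case $\dim V>1$ is symmetric.
\end{proof}

\section{Structure theorem for Frobenius products}\label{sec:structure}

In the next three lemmas, $H$ is a Hilbert space with a Frobenius product. We shall use that $(H^2)^\perp=\bigcap_a\ker L_a\dg=\bigcap_b\ker R_b\dg$. The first lemma is proved in~\cite{AH} for special products.

\begin{lemma}\label{lem:assoc}
The product is associative.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:F} says that $L_c\dg(ab)=(L_c\dg a)b$, that is, $L_c\dg L_a=L_{L_c\dg a}$. Taking adjoints, $L_a\dg L_c=(L_{L_c\dg a})\dg$, which commutes with $R_b$ by~\eqref{eq:F}. Since $L_a\dg$ also commutes with $R_b$, we get
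\[
L_a\dg(L_cR_b-R_bL_c)=0\qquad\text{for all }a,b,c.
\]
The range of $L_cR_b-R_bL_c$ thus lies in $(H^2)^\perp$. It also lies in $H^2$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:null}
The subspace $N=(H^2)^\perp$ lies in the annihilator. The product of $H_0=\overline{H^2}$ is Frobenius, and $H_0^2$ is dense in $H_0$.
\end{lemma}
\begin{proof}
Let $n\in N$. Then $L_a\dg(nb)=(L_a\dg n)b=0$ for all $a$, so $nb\in N\cap H^2=0$. The adjoint of~\eqref{eq:F} gives $R_b\dg(an)=a(R_b\dg n)=0$, so $an=0$ as well. Hence $H_0^2=H^2$, and $H_0$ reduces all $L_a$ and $R_b$. Therefore~\eqref{eq:F} passes to $H_0$.
\end{proof}

\begin{lemma}\label{lem:atomic}
If $H^2$ is dense, then $\M$ is a von Neumann algebra in which every non-zero projection dominates a minimal one.
\end{lemma}
\begin{proof}
By~\eqref{eq:F}, $\N$ contains $R_b\dg$ as well as $R_b$. So Lemma~\ref{lem:commutant} gives
\[
\M=\N'\subseteq\{R_b,R_b\dg:b\in H\}'\subseteq\M,
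\]
and $\M$ is the commutant of a self-adjoint set.

Let $c$ be the norm of the product and let $q\in\M$ be a non-zero projection. As $H^2$ is dense, $qL_b\neq0$ for some $b$. Put $a=qb$, so that $L_a=qL_b$. Choose $t>0$ such that the spectral projection $p$ of $L_aL_a\dg$ for $[t^2,\infty)$ is non-zero. Then $p\in\M$ and $p\le q$. Every non-zero projection $r\le p$ of $\M$ satisfies
\[
t\le\|L_a\dg r\|=\|rL_a\|=\|L_{ra}\|\le c\|ra\|.
\]
By Bessel's inequality, a family of mutually orthogonal such projections has at most $c^2\|a\|^2/t^2$ members. In a family of the largest possible size, every member is minimal.
\end{proof}

\begin{theorem}[Structure theorem]\label{thm:main}
Let $H$ be a Hilbert space with a product, not assumed to be associative, commutative or Hilbertian. The product is Frobenius if, and only if, $H$ is unitarily isomorphic to
\[
N\oplus_2\bigoplus_{i\in I}\Sw(P_i),\qquad\sup_i\|P_i\|<\infty,
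\]
where $N$ has the zero product. It is then Hilbertian if, and only if, $\sup_i\|P_i\|_2<\infty$, and special if, and only if, $N=0$ and $\|P_i\|_2=1$ for all $i$.
\end{theorem}
\begin{proof}
In view of Section~\ref{sec:sandwich}, it remains to show that a Frobenius product is standard. By Lemmas~\ref{lem:assoc} and~\ref{lem:null} we may assume that it is associative and that $H^2$ is dense. By Lemma~\ref{lem:atomic} and (R1), $H=\bigoplus_i\B_2(V_i,U_i)$ with non-zero summands, where $\M$ acts by composition on the left with $\prod_i\B(U_i)$ and $\N=\M'$ by composition on the right with $\prod_i\B(V_i)$.

The projection $z_i$ onto the $i$th summand lies in $\M\cap\N$. Hence $(z_ia)(z_jb)=z_iz_j(ab)$, and the product is componentwise. It is non-zero on each summand because $H^2$ is dense. The identity $(Ta)(Sb)=TS(ab)$, for $T\in\M$ and $S\in\N$, is the hypothesis of Lemma~\ref{lem:recognition}. So each summand is a sandwich algebra.
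\end{proof}

\section{Consequences of the structure theorem}\label{sec:consequences}

Throughout this section $H$ is the standard algebra~\eqref{eq:standard}, and $x_i$ is the $i$th component of $x\in H$.

\subsection{The radical}

Put $U_i^0=\ker P_i$ and $V_i^0=\ker P_i\dg$, and let $U_i^1$ and $V_i^1$ be their orthogonal complements, which are non-zero. For $\alpha,\beta\in\{0,1\}$ put $H^{\alpha\beta}=\bigoplus_i\B_2(V_i^\beta,U_i^\alpha)$. An element $x$ lies in $A_l$ when all $x_iP_i$ vanish, and in $A_r$ when all $P_ix_i$ vanish. Thus
\begin{equation}\label{eq:ann}
A_l=N\oplus_2H^{00}\oplus_2H^{10},\qquad A_r=N\oplus_2H^{00}\oplus_2H^{01}.
\end{equation}

\begin{theorem}\label{thm:radical}
In an algebra with a Frobenius product, $J=A_l+A_r$. In particular $HJH=0$ and $J^3=0$. The orthogonal complement $J^\perp=H^{11}$ is a semisimple Frobenius subalgebra. In the Hilbertian case it is also a subcoalgebra, that is, $\mu\dg(J^\perp)\subseteq J^\perp\hot J^\perp$.
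\end{theorem}
\begin{proof}
The ideal $A_l+A_r$ satisfies $H(A_l+A_r)H=0$, so it is nilpotent and lies in $J$. If $x\notin A_l+A_r$, then $P_ix_iP_i\ne0$ for some $i$, by~\eqref{eq:ann}. In the $i$th summand,
\begin{equation}\label{eq:generate}
(u'v\dg)\cdot x_i\cdot(uv'^{\dagger})=\langle P_ix_iP_iu,v\rangle\,u'v'^{\dagger}.
\end{equation}
So the ideal generated by $x$ contains all operators of rank one in this summand, and among them a non-zero idempotent. Hence $x\notin J$.

It follows that $J^\perp=H^{11}$. This is the standard algebra built on the restrictions $U_i^1\to V_i^1$ of the $P_i$. They are injective with dense range, so $H^{11}$ is semisimple by the first part. Finally, as $J$ is an ideal, $\langle\mu\dg x,a\otimes b\rangle=\langle x,ab\rangle=0$ when $x\in J^\perp$ and one of $a,b$ lies in $J$.
\end{proof}

\begin{corollary}
The radical equals the annihilator if, and only if, every $P_i$ is injective with dense range. The algebra is semisimple if, and only if, in addition $N=0$.
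\end{corollary}
\begin{proof}
By~\eqref{eq:ann} the first condition means $H^{01}=H^{10}=0$, that is, $U_i^0=0$ and $V_i^0=0$ for all $i$. In that case $J=N$.
\end{proof}

\subsection{Commutative algebras and $H^*$-algebras}

By Lemma~\ref{lem:commutator}, $H$ is commutative exactly when all $U_i$ and $V_i$ have dimension one. It is then unitarily isomorphic to $N\oplus_2\ell^2(I)$, with the product $(p_ix_iy_i)_{i\in I}$ on $\ell^2(I)$, where the numbers $p_i=\|P_i\|>0$ are bounded. This is the structure theorem of~\cite{P20}, whose weights are the $p_i^{-2}$. The non-commutative example in~\cite[Section~9]{P20} is $\Sw(P)$ for a linear form $P$ of norm one.

An \emph{$H^*$-algebra} is an algebra in which each $a$ admits some $a^*$ with $L_a\dg=L_{a^*}$ and $R_a\dg=R_{a^*}$. Its product is Frobenius, so Theorem~\ref{thm:main} and the next statement recover Ambrose's theorem.

\begin{corollary}
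$H$ is an $H^*$-algebra if, and only if, every $P_i$ is a scalar multiple of a unitary operator.
\end{corollary}
\begin{proof}
In $\Sw(P)$ the conditions on $a^*$ read $P\dg a\dg=a^*P$ and $a\dg P\dg=Pa^*$. They imply $PP\dg a\dg=a\dg P\dg P$. If this holds for all $a$ of rank one, then $PP\dg$ and $P\dg P$ are the same scalar. Conversely, if $P=tW$ with $t>0$ and $W$ unitary, then $a^*=W\dg a\dg W\dg$ satisfies both conditions and has the same norm as $a$.
\end{proof}

\subsection{Morphisms}

\begin{proposition}\label{prop:morphisms}
Let $P\colon U\to V$ and $Q\colon U'\to V'$ be non-zero bounded operators. The morphisms $\Sw(P)\to\Sw(Q)$ are exactly the maps
\[
f(x)=\sum_{j=1}^mA_jxB_j,
\]
where $0\le m<\infty$ and the bounded operators $A_j\colon U\to U'$, $B_j\colon V'\to V$ satisfy $B_jQA_k=\delta_{jk}P$. Such a map is an isomorphism if, and only if, $m=1$ and $A_1,B_1$ are invertible.
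\end{proposition}
\begin{proof}
These maps are clearly morphisms. Conversely, let $f$ be a morphism, let $e=u_0v_0\dg$ with $\langle Pu_0,v_0\rangle=1$, and put $g=f(e)$. Since $g=gQg$ and $gQ$ is a compact idempotent, $g$ has finite rank $m$. Write $g=\sum_{j=1}^mu_jv_j\dg$ with $(u_j)$ and $(v_j)$ linearly independent. Then $gQg=g$ gives $\langle Qu_k,v_j\rangle=\delta_{jk}$. Define bounded operators $A_j$ and $B_j$ by
\[
A_ju=f(uv_0\dg)Qu_j,\qquad v\dg B_j=v_j\dg Qf(u_0v\dg)\qquad(u\in U,\ v\in V).
\]
From $uv\dg=(uv_0\dg)\cdot e\cdot(u_0v\dg)$ we get $f(uv\dg)=\sum_jA_juv\dg B_j$, which is the required formula. From $(u_0v\dg)\cdot(uv_0\dg)=\langle Pu,v\rangle e$ we get
\[
v\dg B_jQA_ku=\langle Pu,v\rangle\,v_j\dg QgQu_k=\delta_{jk}\langle Pu,v\rangle.
\]

For any representation of $f$ as in the statement, $g=\sum_j(A_ju_0)(B_j\dg v_0)\dg$ and $g\cdot\Sw(Q)\cdot g$ has dimension $m^2$, whereas $e\cdot\Sw(P)\cdot e=\C e$. So an isomorphism has $m=1$. Finally, a tensor product of two operators between non-zero spaces is invertible exactly when both factors are.
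\end{proof}

\subsection{A dictionary of invariants}

Let $\sigma_1(P)\ge\sigma_2(P)\ge\cdots$ be the singular values of a compact operator $P$, completed by zeros if its rank is finite.

\begin{theorem}\label{thm:dictionary}
Two Hilbertian Frobenius algebras
\[
H=N\oplus_2\bigoplus_{i\in I}\Sw(P_i),\qquad H'=N'\oplus_2\bigoplus_{j\in I'}\Sw(Q_j)
\]
are isomorphic if, and only if, $\dim N=\dim N'$ and there are a bijection $\tau\colon I\to I'$ and a constant $c\geq1$ such that, for all $i$ and $n$,
\begin{gather*}
\dim\ker P_i=\dim\ker Q_{\tau(i)},\qquad\dim\ker P_i\dg=\dim\ker Q_{\tau(i)}\dg,\\
c^{-1}\sigma_n(P_i)\le\sigma_n(Q_{\tau(i)})\le c\,\sigma_n(P_i).
\end{gather*}
They are unitarily isomorphic if, and only if, this holds with $c=1$.
\end{theorem}
\begin{proof}
Let $f\colon H\to H'$ be an isomorphism. It induces an isomorphism between the quotients by $\overline{H^2}$ and $\overline{H'^2}$, so $\dim N=\dim N'$.

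A non-zero idempotent $e$ with $eHe=\C e$ lies in a single summand $\Sw(P_i)$, because its components belong to $eHe$. By~\eqref{eq:generate}, the closed ideal it generates is that summand. Every summand contains such an idempotent. Hence $f$ maps each $\Sw(P_i)$ onto some $\Sw(Q_{\tau(i)})$, and $\tau$ is a bijection. By Proposition~\ref{prop:morphisms}, $f(x)=A_ixB_i$ on $\Sw(P_i)$, with $A_i,B_i$ invertible and $P_i=B_iQ_{\tau(i)}A_i$. Moreover $\|A_i\|\|B_i\|\le\|f\|$ and $\|A_i^{-1}\|\|B_i^{-1}\|\le\|f^{-1}\|$. The conditions follow with $c=\max(1,\|f\|,\|f^{-1}\|)$.

Conversely, under these conditions the singular value decompositions give $P_i=B_iQ_{\tau(i)}A_i$, with $B_i$ unitary and $\|A_i\|,\|A_i^{-1}\|\le c$. The maps $x\mapsto A_ixB_i$ and any unitary $N\to N'$ add up to an isomorphism, which is unitary if $c=1$.
\end{proof}

\section{Special algebras without the Frobenius condition}\label{sec:special}

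In the next two lemmas $H$ is a special Hilbertian algebra: $\mu$ is associative and $\mu\mu\dg=1$. Put
\[
\Omega=(1\otimes\mu)(\mu\dg\otimes1)\in\B(H\hot H).
\]

\begin{lemma}\label{lem:omega}
$\Omega$ is an orthogonal projection, $\mu\Omega=\mu$, and for all $a,b,c\in H$,
\begin{equation}\label{eq:four}
\Omega(a\otimes bc)=(1\otimes R_c)\Omega(a\otimes b)=(L_a\otimes1)\Omega(b\otimes c)=\Omega(ab\otimes c).
\end{equation}
\end{lemma}
\begin{proof}
Using associativity of $\mu$ and its adjoint form,
\begin{align*}
\Omega^2&=\bigl(1\otimes\mu(1\otimes\mu)\bigr)\bigl((\mu\dg\otimes1)\mu\dg\otimes1\bigr)
=\bigl(1\otimes\mu(\mu\otimes1)\bigr)\bigl((1\otimes\mu\dg)\mu\dg\otimes1\bigr)\\
&=(1\otimes\mu)(1\otimes\mu\mu\dg\otimes1)(\mu\dg\otimes1)=\Omega.
\end{align*}
An idempotent of norm at most one is an orthogonal projection. Next, $\mu\Omega=\mu(\mu\mu\dg\otimes1)=\mu$. Since $\Omega=\Omega\dg=(\mu\otimes1)(1\otimes\mu\dg)$, we have the two formulas
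\[
\Omega(a\otimes b)=(1\otimes R_b)\mu\dg a=(L_a\otimes1)\mu\dg b.
\]
They give the first and the last equality of~\eqref{eq:four}. They also show that both middle terms equal $(L_a\otimes R_c)\mu\dg b$.
\end{proof}

\begin{lemma}\label{lem:cover}
The space $F=\ran\Omega$, with the product $\xi\eta=\Omega(\mu\xi\otimes\mu\eta)$, is a special Frobenius algebra. The restriction $\pi\colon F\to H$ of $\mu$ is a coisometric morphism whose kernel lies in the annihilator of $F$.
\end{lemma}
\begin{proof}
We have $\pi\pi\dg=\mu\Omega\mu\dg=1$. So the multiplication $\Omega(\pi\otimes\pi)\colon F\hot F\to F$ is a composite of coisometries, and it is special. The equality $\mu\Omega=\mu$ shows that $\pi$ is multiplicative, and $\ker\pi$ annihilates $F$ by the definition of the product.

By~\eqref{eq:four}, $\Omega$ commutes with all $L_a\otimes1$ and $1\otimes R_c$, so $F$ reduces these operators. Also by~\eqref{eq:four}, for $\xi,\eta\in F$,
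\[
\xi\eta=(L_{\mu\xi}\otimes1)\eta=(1\otimes R_{\mu\eta})\xi.
\]
Thus the adjoint of left multiplication by $\xi$ is the restriction of $L_{\mu\xi}\dg\otimes1$. It commutes with right multiplication by $\eta$, which is the restriction of $1\otimes R_{\mu\eta}$. The product is therefore Frobenius, and it is associative by Lemma~\ref{lem:assoc}.
\end{proof}

\begin{theorem}[Structure theorem for special algebras]\label{thm:special}
Up to unitary isomorphism, the special Hilbertian algebras are exactly the quotients $F/Z$, where $F=\bigoplus_i\Sw(P_i)$ with $\|P_i\|_2=1$ for all $i$, and $Z$ is a closed subspace of the annihilator $F^{00}$. The quotient determines the pair $(F,Z)$ up to unitary isomorphism. It is Frobenius if, and only if, $Z=0$.
\end{theorem}
\begin{proof}
Every special Hilbertian algebra has this form by Lemma~\ref{lem:cover} and Theorem~\ref{thm:main}.

Conversely, let $(F,Z)$ be such a pair. Let $\nu$ be the multiplication of $F$ and let $\pi\colon F\to H=F/Z$ be the quotient map, a coisometry. As $Z$ annihilates $F$, the operator $\omega=\nu(\pi\dg\otimes\pi\dg)$ satisfies $\nu=\omega(\pi\otimes\pi)$, whence $\omega\omega\dg=\nu\nu\dg=1$. The multiplication of $H$ is $\mu=\pi\omega$, so $H$ is special.

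By~\eqref{eq:frob} for $\nu$, the relation $\pi\nu=\mu(\pi\otimes\pi)$ and its adjoint,
\[
\omega\dg\omega=(\pi\otimes\pi)(1\otimes\nu)(\nu\dg\otimes1)(\pi\dg\otimes\pi\dg)=(1\otimes\mu)(\mu\dg\otimes1)=\Omega.
\]
So $\omega$ restricts to a unitary operator $\ran\Omega\to F$. It is multiplicative for the product of Lemma~\ref{lem:cover}, because $\omega\Omega(\mu\xi\otimes\mu\eta)=\nu(\omega\xi\otimes\omega\eta)$, and it maps $\ran\Omega\cap\ker\mu$ onto $Z$. This recovers $(F,Z)$ from $H$. Finally, $H$ is Frobenius exactly when $\Omega=\mu\dg\mu$. This reads $\omega\dg\omega=\omega\dg\pi\dg\pi\omega$, that is, $\pi\dg\pi=1$.
\end{proof}

\begin{corollary}\label{cor:special}
Let $H$ be a special Hilbertian algebra.
\begin{enumerate}
\item If $A_l=0$ or $A_r=0$, then $H$ is Frobenius.
\item If $H$ is commutative, then it is unitarily isomorphic to some $\ell^2(I)$ with the pointwise product. In particular it is Frobenius and semisimple.
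\end{enumerate}
\end{corollary}
\begin{proof}
Write $H=F/Z$. If $Z\ne0$, then $F^{00}\ne0$, so $F^{10}$ and $F^{01}$ are both non-zero. Their images are non-zero subspaces of $A_l$ and $A_r$ respectively. If $H$ is commutative, then all commutators of $F$ lie in $Z\subseteq F^{00}$. By Lemma~\ref{lem:commutator} every summand has dimension one, so $F=\ell^2(I)$ and $Z=0$.
\end{proof}

Thus orthonormal bases, in any dimension, are axiomatized by associativity, commutativity and $\mu\mu\dg=1$ alone.

\section{Comultiplications other than the adjoint}\label{sec:separable}

\begin{definition}
A Hilbertian algebra $H$ is \emph{separable} if there is a bounded operator $s\colon H\to H\hot H$ such that
\begin{equation}\label{eq:section}
\mu s=1,\qquad s(ab)=(L_a\otimes1)s(b)=(1\otimes R_b)s(a)\quad(a,b\in H).
\end{equation}
\end{definition}

The word is used only in this algebraic sense. Separability is invariant under isomorphisms, and in particular under a change to an equivalent inner product. A special Frobenius algebra is separable, with $s=\mu\dg$. We prove that there are no other examples up to isomorphism.

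Let $H$ be separable, with a fixed $s$. Then $H^2$ is dense, so Lemma~\ref{lem:commutant} applies. Checking on products with~\eqref{eq:section}, we find
\begin{equation}\label{eq:intertwine}
sT=(T\otimes1)s\quad(T\in\M),\qquad sS=(1\otimes S)s\quad(S\in\N).
\end{equation}
For a bounded linear form $\varphi$ on $H$, \eqref{eq:section} also shows that
\[
T_\varphi=(\varphi\otimes1)s\in\M,\qquad S_\varphi=(1\otimes\varphi)s\in\N.
\]

\subsection{Compactness and splitting}

\begin{lemma}\label{lem:compact}
For all $a$, $b$ and $\varphi$, the operator $L_aS_\varphi$ is of trace class and $L_aR_b$ is compact.
\end{lemma}
\begin{proof}
Write $s(a)=\sum_na_n\otimes e_n$ with $(e_n)$ orthonormal and $\sum_n\|a_n\|^2<\infty$. Then
\[
L_aS_\varphi x=(1\otimes\varphi)s(ax)=\sum_n\varphi(e_nx)a_n.
\]
Since $\sum_n\|\varphi L_{e_n}\|^2\le\|\varphi\mu\|^2$, this operator is of trace class.

Next, $s(axb)=(1\otimes R_{xb})s(a)=(L_{ax}\otimes1)s(b)$. For orthogonal projections $p,q$ of finite rank, write $1-p\otimes q=(1-p)\otimes1+p\otimes(1-q)$, and use one of the two expressions for each term. This gives
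\[
\|(1-p\otimes q)sL_aR_b\|\le\|\mu\|^2\bigl(\|b\|\,\|((1-p)\otimes1)s(a)\|+\|a\|\,\|(1\otimes(1-q))s(b)\|\bigr).
\]
The right side can be made arbitrarily small. So $sL_aR_b$ is compact, and so is $L_aR_b=\mu sL_aR_b$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $Y$ be a Hilbert space and let $W\subseteq H\hot Y$ be a closed subspace invariant under $\M\otimes1$. Then $W$ is the range of an idempotent which commutes with $\M\otimes1$ and has norm at most $\|\mu\|\|s\|$. The same holds for $\N$.
\end{lemma}
\begin{proof}
Let $p_W$ be the orthogonal projection onto $W$, and put
\[
E=(\mu\otimes1_Y)(1_H\otimes p_W)(s\otimes1_Y).
\]
Its range lies in $W$, because $W$ is invariant under every $L_a\otimes1$. Since $W$ is invariant under every $T_\varphi\otimes1$, we have $(s\otimes1)W\subseteq H\hot W$, so $E$ is the identity on $W$. It commutes with $T\otimes1$ for $T\in\M$, by~\eqref{eq:intertwine} and $T\mu=\mu(T\otimes1)$. For $\N$, pass to the opposite algebra.
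\end{proof}

Call a closed subspace \emph{stable} if it is invariant under both $\M$ and $\N$. Call $H$ \emph{irreducible} if $H\neq0$ and its only stable subspaces are $0$ and $H$.

\begin{lemma}\label{lem:splitting}
For a suitable equivalent inner product, $H$ is an orthogonal sum of closed ideals $H_i$ such that $s(H_i)\subseteq H_i\hot H_i$ and each algebra $H_i$ is irreducible.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the set of idempotents of the commutative algebra $\M\cap\N$. Their ranges are stable. Conversely, by Lemma~\ref{lem:projection}, a stable subspace is the range of an idempotent of $\M'=\N$ and of an idempotent of $\N'=\M$, both of norm at most $\|\mu\|\|s\|$. Commuting idempotents with the same range are equal. Hence $E\mapsto EH$ is a bijection from $\mathcal E$ onto the stable subspaces, and $\mathcal E$ is bounded. Apply (R2) to the group $\{1-2E:E\in\mathcal E\}$. We may then assume that $\mathcal E$ consists of orthogonal projections, so that the orthogonal complement of a stable subspace is stable.

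Let $W=EH\ne0$ be stable. It is an ideal, and $sE=(E\otimes E)s$ by~\eqref{eq:intertwine}. So $W$ is a separable algebra and $W^2$ is dense in $W$. Hence $B=L_aR_b\neq0$ for some $a,b\in W$. The compact operator $B\dg B$ commutes with $\mathcal E$ and has its range in $W$. An eigenspace for a non-zero eigenvalue is finite-dimensional, so it contains a common eigenvector $x$ of $\mathcal E$. For every stable subspace $W'$, either $x\in W'$ or $x\in W'^\perp$. Therefore the smallest stable subspace containing $x$ is a minimal non-zero stable subspace, and it lies in $W$.

By Zorn's lemma, $H$ is an orthogonal sum of minimal stable subspaces $H_i$. Multipliers of $H$ restrict to multipliers of $H_i$. So a stable subspace of the algebra $H_i$ is stable in $H$, and $H_i$ is irreducible.
\end{proof}

\subsection{The irreducible case}

\begin{lemma}\label{lem:idempotent}
If $H$ is irreducible, it contains a non-zero idempotent $e$ with $eHe=\C e$.
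\end{lemma}
\begin{proof}
Let $\mathcal A$ be the algebra spanned by the operators $TS$ with $T\in\M$ and $S\in\N$. It has no non-trivial closed invariant subspace. As $s$ is injective and $H^2\ne0$, some $B=L_aS_\varphi\in\mathcal A$ is non-zero. By (R3), $1$ is an eigenvalue of $AB$ for some $A\in\mathcal A$. Let $\lambda_j$ be the eigenvalues of the trace class operator $AB$. The meromorphic function $\sum_j\lambda_j/(1-z\lambda_j)$ has a pole at $1$. By (R4) its Taylor coefficients at $0$ are the numbers $\tr((AB)^n)$, $n\geq1$, so one of them is non-zero.

Consequently $\tr(TSB)\ne0$ for some $T\in\M$ and $S\in\N$, and $TSB$ has positive spectral radius by (R4). But $TSB$ is the product of the commuting operators $L_w$ and $SS_\varphi$, where $w=Ta$. So $L_w$ has positive spectral radius, and $\liminf_n\|w^n\|^{1/n}>0$.

Let $D$ be the closed commutative subalgebra generated by $w$. The restriction of $L_wR_w$ to $D$ is compact, and it has positive spectral radius since its $n$th power sends $w$ to $w^{2n+1}$. Let $\Pi$ be its Riesz projection for a non-zero eigenvalue. It commutes with the multiplications of $D$. So $\Pi D$ is a non-zero finite-dimensional ideal of $D$, on which multiplication by $w$ is bijective. Take $e\in\Pi D$ with $we=\Pi w$. For $y\in\Pi D$ we get $w(ey)=\Pi(wy)=wy$, whence $ey=y$. Thus $H$ contains a non-zero idempotent.

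For any idempotent $e$, the space $eHe$ is the range of the compact idempotent $L_eR_e$, so it is finite-dimensional. Choose $e\ne0$ for which $G=eHe$ has the least dimension. Let $0\ne x\in G$. Then $\mathcal Ax$ is dense in $H$, so $L_eR_e\mathcal Ax=G$. Moreover
\[
L_eR_eTSx=\bigl(e(Te)\bigr)\,x\,\bigl((Se)e\bigr),
\]
and both outer factors lie in $G$, since $Te=(Te)e$ and $Se=e(Se)$. Hence $G$ is a simple unital algebra, that is, a full matrix algebra. By the choice of $e$, it has dimension one.
\end{proof}

\begin{lemma}\label{lem:factor}
For $H$ and $e$ as in Lemma~\ref{lem:idempotent}, $\mu$ restricts to an invertible operator $m\colon He\hot eH\to H$.
\end{lemma}
\begin{proof}
The subspaces $\bigcap_{S\in\N}\ker(R_eS)$ and $\bigcap_{T\in\M}\ker(L_eT)$ are stable and do not contain $e$, so they are zero. Equivalently, the ranges of the $(R_eS)\dg$ span a dense subspace, and so do those of the $(L_eT)\dg$. As $s(e)\ne0$, we can therefore choose $S$ and $T$ so that
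\[
m'=(R_eS\otimes L_eT)s\colon H\to He\hot eH
\]
does not vanish at $e$. Since $R_eS\in\N$ and $L_eT\in\M$, we have $m'(axb)=(L_a\otimes R_b)m'(x)$. In particular $m'(e)\in eHe\otimes eHe$, so $m'(e)=\lambda e\otimes e$ with $\lambda\ne0$. For $u\in He$ and $y\in eH$ we get $m'(uy)=m'(uey)=\lambda u\otimes y$. Thus $m'm=\lambda1$, and $m$ is injective with closed range. This range is stable, because $\M$ preserves $He$ and $\N$ preserves $eH$. So it is $H$.
\end{proof}

The lemma gives no bound on $m^{-1}$. To add up the irreducible summands we need uniform bounds, and these come from a self-improving estimate modelled on Gifford's graph argument~\cite{Gifford}.

\begin{lemma}\label{lem:uniform}
Let $H$ be irreducible, with $\|\mu\|,\|s\|\le c$. There are an operator $Q$ with $\|Q\|_2=1$ and an isomorphism $f\colon H\to\Sw(Q)$ with $\|f\|,\|f^{-1}\|\le25c^9$.
\end{lemma}
\begin{proof}
Put $C=c^2$, and let $U=He$ with the inner product of $H$. Every $T\in\M$ preserves $U$, and $Tm=m(T|_U\otimes1)$. Conversely, for $T_0\in\B(U)$ the operator $m(T_0\otimes1)m^{-1}$ commutes with every $R_b$, since $R_bm=m(1\otimes R_b|_{eH})$. It thus lies in $\M$, and its restriction to $U$ is $T_0$.

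Call $k\geq1$ \emph{attainable} if there are a Hilbert space $Y$ and an operator $\Theta\colon H\to U\hot Y$ with
\[
\Theta T=(T|_U\otimes1)\Theta\quad(T\in\M),\qquad\|x\|\le\|\Theta x\|\le k\|x\|\quad(x\in H).
\]
A multiple of $m^{-1}$ shows that some $k$ is attainable. We claim that $2C\sqrt k$ is then attainable too.

Put $t=k^{-1/2}$. The graph $W=\{(x,t\Theta x):x\in H\}$ is a closed subspace of $H\oplus_2(H\hot Y)=H\hot(\C\oplus_2Y)$, invariant under $\M\otimes1$. Let $E$ be the idempotent onto $W$ given by Lemma~\ref{lem:projection}, so $\|E\|\le C$. Write $E(x,0)=(Ax,t\Theta Ax)$; the operator $A$ commutes with $\M$. Since $E$ fixes $(x,t\Theta x)$, the first component of $E(0,t\Theta x)$ is $x-Ax$. Hence
\[
\|\Theta Ax\|\le C\sqrt k\,\|x\|,\qquad\|x-Ax\|\le Ct\|\Theta x\|\le C\sqrt k\,\|x\|.
\]
Define $\Theta'\colon H\to U\hot(Y\oplus_2Y)$ by $\Theta'x=\sqrt2\,(\Theta Ax,Ct\,\Theta x)$. It has the required intertwining property, and
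\[
\|x\|\le\|Ax\|+\|x-Ax\|\le\|\Theta Ax\|+Ct\|\Theta x\|\le\|\Theta'x\|\le2C\sqrt k\,\|x\|.
\]
This proves the claim. The iterates of $k\mapsto2C\sqrt k$ tend to $4C^2$, so $5C^2=5c^4$ is attainable.

Fix a corresponding $\Theta$. Its range is closed and invariant under $\B(U)\otimes1$, so it has the form $U\hot\overline V$. Now $\Theta\colon H\to\B_2(V,U)$ is invertible, with $\|\Theta\|\le5c^4$ and $\|\Theta^{-1}\|\le1$. It carries $\M$ onto $\B(U)\otimes1$, hence $\N=\M'$ onto $1\otimes\B(\overline V)$. By Lemma~\ref{lem:recognition} it is an isomorphism onto some $\Sw(P)$. The multiplication of $\Sw(P)$ is $\Theta\mu(\Theta^{-1}\otimes\Theta^{-1})$. It has norm $\|P\|_2$ by Proposition~\ref{prop:sandwich}, and it has the right inverse $(\Theta\otimes\Theta)s\Theta^{-1}$. Therefore
\[
(25c^9)^{-1}\le\|P\|_2\le5c^5.
\]
Take $Q=P/\|P\|_2$ and $f=\|P\|_2\Theta$.
\end{proof}

\subsection{The isomorphism theorem}

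\begin{theorem}\label{thm:separable}
A Hilbertian algebra is separable if, and only if, it is isomorphic to a special Frobenius algebra, that is, to $\bigoplus_i\Sw(Q_i)$ with $\|Q_i\|_2=1$ for all $i$.
\end{theorem}
\begin{proof}
We have already noted that such algebras are separable. Conversely, give a separable algebra the inner product of Lemma~\ref{lem:splitting}, and put $c=\max(\|\mu\|,\|s\|)$ for this inner product. The ideals $H_i$ annihilate each other, and Lemma~\ref{lem:uniform} applies to all of them with the same $c$. The resulting isomorphisms $H_i\to\Sw(Q_i)$ and their inverses are uniformly bounded, so their direct sum is an isomorphism.
\end{proof}

\begin{corollary}
The commutative separable Hilbertian algebra structures on a Hilbert space correspond bijectively to its unordered Riesz bases $\{e_i\}$, through $e_ie_j=\delta_{ij}e_i$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:separable} and Corollary~\ref{cor:special}, these structures are those transported from some $\ell^2(I)$ by an invertible operator. The image of the canonical basis is a Riesz basis, and every Riesz basis arises so. It is recovered from the product as the set of minimal idempotents.
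\end{proof}

\section{Epilogue: the limits of the statements}\label{sec:epilogue}

\begin{example}
Let $F=\Sw(P)$, where $P$ is the matrix unit $e_{11}$ on $\C^2$. The radical is spanned by $e_{12}$, $e_{21}$ and $e_{22}$, and $e_{21}\cdot e_{12}=e_{22}$. So the exponent in $J^3=0$ cannot be lowered, even for special algebras. By Theorem~\ref{thm:special}, $F/\C e_{22}$ is a special algebra of dimension three which is not Frobenius. There is no smaller one, since $Z\ne0$ forces $F^{11}$, $F^{10}$ and $F^{01}$ to be non-zero.
\end{example}

\begin{example}
For $t>1/2$, let $P_t$ be the diagonal operator on $\ell^2(\{1,2,\dots\})$ with entries proportional to $n^{-t}$ and $\|P_t\|_2=1$. Then $\Sw(P_t)$ is a semisimple special Frobenius algebra. By~\eqref{eq:generate} it has no non-trivial closed ideal. In particular it has no non-zero character, so the group-like elements used in~\cite{P20} carry no information about it. By Theorem~\ref{thm:dictionary} these algebras are pairwise non-isomorphic.
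\end{example}

\begin{example}
In Corollary~\ref{cor:special} the coisometry cannot be replaced by a partial isometry. On $\C^2$, let $e_1e_1=e_2$ be the only non-zero product of canonical basis vectors. This product is associative and commutative, and $\mu$ is a partial isometry. It is not Frobenius, by Lemma~\ref{lem:null}.
\end{example}

\begin{example}
In Theorem~\ref{thm:separable} the condition $\mu s=1$ cannot be replaced by injectivity of $s$. On $\C[z]/(z^2)$, the formulas $s(1)=1\otimes z+z\otimes1$ and $s(z)=z\otimes z$ define an injective bimodule map. This algebra has a non-zero radical and zero annihilators. By Theorem~\ref{thm:radical}, no inner product makes its product Frobenius.
\end{example}

\begin{thebibliography}{99}
\bibitem{AH} S.~Abramsky and C.~Heunen, $H^*$-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics, \emph{Proc. Sympos. Appl. Math.} 71 (2012), 1--24; arXiv:1011.6123.
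\bibitem{Ambrose} W.~Ambrose, Structure theorems for a special class of Banach algebras, \emph{Trans. Amer. Math. Soc.} 57 (1945), 364--386.
\bibitem{Aristov} O.~Yu.~Aristov, Biprojective algebras and operator spaces, \emph{J. Math. Sci.} 111 (2002), 3339--3386.
\bibitem{CPV} B.~Coecke, D.~Pavlovi\'c and J.~Vicary, A new description of orthogonal bases, \emph{Math. Structures Comput. Sci.} 23 (2013), 555--567.
\bibitem{Gifford} J.~A.~Gifford, \emph{Operator algebras with a reduction property}, Ph.D. thesis, Australian National University, 1997; arXiv:1311.3822.
\bibitem{GYZ} L.~Giorgetti, W.~Yuan and X.~Zhao, Separable algebras in multitensor $C^*$-categories are unitarizable, arXiv:2312.12019.
\bibitem{KR} R.~V.~Kadison and J.~R.~Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vol.~II, Academic Press, 1986.
\bibitem{Lomonosov} V.~I.~Lomonosov, Invariant subspaces of the family of operators that commute with a completely continuous operator, \emph{Funkcional. Anal. i Prilo\v{z}en.} 7 (1973), no.~3, 55--56.
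\bibitem{LR} R.~Longo and J.~E.~Roberts, A theory of dimension, \emph{K-Theory} 11 (1997), 103--159.
\bibitem{Munn} W.~D.~Munn, On semigroup algebras, \emph{Proc. Cambridge Philos. Soc.} 51 (1955), 1--15.
\bibitem{P19} L.~Poinsot, Hilbertian (function) algebras, \emph{Comm. Algebra} 48 (2020).
\bibitem{P20} L.~Poinsot, Hilbertian Frobenius algebras, arXiv:2003.04149.
\bibitem{RR} H.~Radjavi and P.~Rosenthal, \emph{Invariant Subspaces}, 2nd ed., Dover, 2003.
\bibitem{Saw57} P.~P.~Saworotnow, On a generalization of the notion of $H^*$-algebra, \emph{Proc. Amer. Math. Soc.} 8 (1957), 49--55.
\bibitem{Saw66} P.~P.~Saworotnow, On two-sided $H^*$-algebras, \emph{Pacific J. Math.} 16 (1966), 365--370.
\bibitem{Selivanov} Yu.~V.~Selivanov, Biprojective Banach algebras, \emph{Math. USSR-Izv.} 15 (1980), 387--399.
\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
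\bibitem{Vicary} J.~Vicary, Categorical formulation of finite-dimensional quantum algebras, \emph{Comm. Math. Phys.} 304 (2011), 765--796.
\end{thebibliography}

\end{document}
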